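\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate,esint}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathscr D}
\newcommand{\Osc}{\mathrm{Osc}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Sharp Schatten--Lorentz estimates with two matrix weights]{Sharp Schatten--Lorentz estimates for commutators with two matrix weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
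Let $T$ be a non-degenerate Calder\'on--Zygmund operator with H\"older exponent $\eta$ on a space of homogeneous type of geometric dimension $\Delta$. For a matrix symbol $b$, two matrix $A_2$ weights $U,V$ and $0<q\le\infty$, we compare the $S^{p,q}$ norm of $[b,T]:L^2(U)\to L^2(V)$ with an oscillation norm of $b$. The lower bound holds for $p>1$ and the upper bound for $p>(1/2+\eta/\Delta)^{-1}$, and neither range can be enlarged in general. The constants are independent of the size $N$ of the matrices, except for a factor $N^{(1/2-1/p-\eta/\Delta)_+}$ in the upper bound, whose exponent is optimal. This extends results of Hyt\"onen--Quan and of Li--Liang--Shen--Wick. The two-weight Sobolev characterisation of $S^{d,\infty}$ on $\R^d$, left open by the latter authors, is shown to be false in general. We prove it under a reverse H\"older condition with a sharp threshold exponent.
\end{abstract}

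\maketitle

\section{Introduction}

The commutator of a singular integral operator $T$ with a function $b$ is
\[
[b,T]f=b\,Tf-T(bf),
\]
and its size reflects the oscillation of $b$. Boundedness corresponds to BMO by the theorem of Coifman, Rochberg and Weiss \cite{CRW}, and to a weighted BMO space in Bloom's two-weight theorem \cite{Bloom}. For the matrix $A_2$ weights of Treil and Volberg \cite{TV}, boundedness was studied in \cite{IKP,IPT}.

The decay of the singular values of $[b,T]$ is measured by the Schatten--Lorentz classes $S^{p,q}$. The classical results are due to Peller \cite{Peller}, Janson and Wolff \cite{JW}, and Rochberg and Semmes \cite{RS}. Wei and Zhang \cite{WZ1,WZ2} treated H\"older kernels and unweighted operator-valued symbols in Euclidean space. Hyt\"onen \cite{Hyt} treated spaces of homogeneous type with one scalar weight. Two scalar weights appear in \cite{LLW,LLWW}.

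Two recent papers deal with matrix weights. Hyt\"onen and Quan \cite[Theorem 1.1]{HQ} consider a scalar symbol, one matrix weight, and a non-degenerate kernel of H\"older exponent $\eta$ on a space of geometric dimension $\Delta$. For $q\ge1$, they bound the $S^{p,q}$ norm from below by an oscillation norm when $p>1$, and from above when $p>\max\{1,p_\eta\}$, where
\[
p_\eta:=\Big(\frac12+\frac\eta\Delta\Big)^{-1}.
\]
Li, Liang, Shen and Wick \cite[Theorem C]{LLSW} allow a matrix symbol and two matrix weights, for the Riesz transforms on $\R^d$, $d\ge2$. We prove a common extension, determine its dependence on the size of the matrices, and show that the threshold $p_\eta$ cannot be removed.

Let $\mathbb E_Bf=1_B\av f_B$ be the averaging operator of a ball $B$, and let $B_Q$ be a ball around the dyadic cube $Q$. We regard each $[b,\mathbb E_{B_Q}]$ as an operator from $L^2(U)$ to $L^2(V)$ and set
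\begin{equation}\label{osc}
\|b\|_{\Osc^{p,q}(U,V)}:=\Big\|\bigoplus_{Q\in\D}[b,\mathbb E_{B_Q}]\Big\|_{S^{p,q}}.
\end{equation}
For $N\times N$ matrices the summands have rank at most $2N$. So, up to constants depending on $N$, this is the $\ell^{p,q}$ norm of the oscillations
\[
\Big(\fint_{B_Q}\fint_{B_Q}\|V^{1/2}(x)(b(x)-b(y))U^{-1/2}(y)\|^2\,d\mu(x)\,d\mu(y)\Big)^{1/2},
\]
which are of the type used in \cite{IPT,LLSW}. Section~\ref{prelim} contains the remaining definitions and a description of \eqref{osc} by differences of averages.

\begin{theorem}\label{main}
Let $(X,\rho,\mu)$ be a uniformly perfect space of homogeneous type with geometric dimension $\Delta$. Let $T\in\mathscr L(L^2(\mu))$ have a Calder\'on--Zygmund kernel $K$ of exponent $\eta$. Let $U,V$ be $N\times N$ matrix $A_2$ weights, $b\in L^1_{\rm loc}(\mu;\mathbb M_N(\C))$, and $0<q\le\infty$.
\begin{enumerate}[\upshape(i)]
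\item If $K$ is non-degenerate and $1<p<\infty$, then
\[
\|b\|_{\Osc^{p,q}(U,V)}\lesssim\|[b,T]\|_{S^{p,q}(L^2(U),L^2(V))}.
\]
\item If $p_\eta<p<\infty$, then
\[
\|[b,T]\|_{S^{p,q}(L^2(U),L^2(V))}\lesssim N^{(\frac12-\frac1p-\frac\eta\Delta)_+}\|b\|_{\Osc^{p,q}(U,V)}.
\]
\end{enumerate}
The implied constants depend only on $p$, $q$, the space with its dyadic system, the kernel constants, $[U]_{A_2}$ and $[V]_{A_2}$. They do not depend on $N$.
\end{theorem}

Uniform perfectness follows from the existence of a non-degenerate kernel, so it is implicit in \cite[Theorem 1.1]{HQ}. The independence of $N$ contrasts with the boundedness theory: the norm of the Hilbert transform on $L^2(W)$ is not controlled by $[W]_{A_2}$ uniformly in $N$ \cite{GPTV}. In the setting of \cite{HQ} we obtain the following, where $\Osc^{p,q}$ is the scalar unweighted space.

\begin{corollary}\label{cor}
If $b$ is scalar, $W\in A_2$ and $0<q\le\infty$, then
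\[
N^{\frac1p}\|b\|_{\Osc^{p,q}}\lesssim\|[b,T]\|_{S^{p,q}(L^2(W))}\lesssim N^{\max\{\frac1p,\frac12-\frac\eta\Delta\}}\|b\|_{\Osc^{p,q}}.
\]
The first bound holds for $p>1$ and non-degenerate $K$, and the second for $p>p_\eta$.
\end{corollary}

Both ranges and the power of $N$ in Theorem~\ref{main} are optimal.

\begin{theorem}\label{sharp}
Let $0<q\le\infty$.
\begin{enumerate}[\upshape(i)]
\item Let $H$ be the Hilbert transform on $\R$ and $0<p\le1$. There is a scalar $b\notin\Osc^{p,q}$ with $[b,H]\in S^{p,q}(L^2(\R))$.
\item Let $X$ be a metric space with $\mu(B(x,r))\approx r^\Delta$ for all $x\in X$ and $r>0$, and let $\Delta<p\le p_\eta$. There are $T\in\mathscr L(L^2(\mu))$ with a kernel of exponent $\eta$ and a scalar $b\in\Osc^{p,q}$ such that $[b,T]\notin S^{p,q}(L^2(\mu))$.
\item Let $X=\R$, $\frac12-\frac1p>\eta$ and $0<\tau<1$. For every $N$ there are $T,U,V,b$ as in Theorem~\ref{main}, with kernel constants and $A_2$ characteristics bounded independently of $N$, such that
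\[
\|[b,T]\|_{S^{p,q}(L^2(U),L^2(V))}\gtrsim N^{\frac12-\frac1p-\eta-\tau}\|b\|_{\Osc^{p,q}(U,V)}>0,
\]
and the oscillation norm is finite.
\end{enumerate}
In \textup{(ii)} and \textup{(iii)}, $T$ can be taken non-degenerate if $X$ carries some non-degenerate operator of exponent $\eta$.
\end{theorem}

On $\R$ with $\eta<\frac12$, part (ii) covers the whole interval $1<p\le p_\eta$ left open in \cite{HQ}. Ultrametric examples show that the range in Theorem~\ref{main}(ii) is exact for every ratio $\eta/\Delta$; see Section~\ref{optimal}. After replacing $|x-y|$ by a power, part (i) applies whenever $\eta\le\Delta$. For these parameters, the two-sided estimate therefore holds in general if and only if $p>\max\{1,p_\eta\}$. We do not decide whether the lower bound extends to some $p\le1$ when $\eta>\Delta$.

Our last result concerns the critical index on $\R^d$, $d\ge2$. Put
\[
G_b:=\max_{1\le i\le d}\|V^{1/2}(\partial_ib)U^{-1/2}\|.
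\]
For $b\in C^1$ and a Riesz transform $R_j$, \cite[Theorem D]{LLSW} gives $\|G_b\|_{L^d}\lesssim\|[b,R_j]\|_{S^{d,\infty}}$. The converse is proved there for uniformly elliptic weights and is left open in general, even for scalar weights; see also \cite{LLWW}. Consider the condition
\begin{equation}\label{RH}
\sup_B\fint_B\Big(\|\av V_B^{1/2}V^{-1/2}(x)\|\,\|U^{1/2}(x)\av U_B^{-1/2}\|\Big)^s\,dx<\infty.
\end{equation}
For scalar weights it is the reverse H\"older inequality with exponent $s$ for the Bloom weight $(U/V)^{1/2}$.

\begin{theorem}\label{sobolev}
Let $d\ge2$ and $d'=d/(d-1)$, and let $T\in\mathscr L(L^2(\R^d))$ have a non-degenerate Calder\'on--Zygmund kernel.
\begin{enumerate}[\upshape(i)]
\item Let $U,V\in A_2$ satisfy \eqref{RH} for some $s>d'$, and let $b\in L^1_{\rm loc}$. Then $[b,T]\in S^{d,\infty}(L^2(U),L^2(V))$ if and only if $b\in W^{1,1}_{\rm loc}$ and $G_b\in L^d$. The two norms are equivalent, with constants that may depend on $N$.
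\item For each $1\le s<d'$ there are scalar $U,V\in A_2$ satisfying \eqref{RH}, and a bounded $b\in C^\infty$ with $G_b\in L^d$, such that $[b,T]:L^2(U)\to L^2(V)$ belongs to no class $S^{p,q}$, $p<\infty$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{main} uses neither the dyadic representation theorem nor maximal functions. We use a Whitney decomposition of the kernel, as in \cite{RS}, and approximate each piece by step functions, as in the work of Birman and Solomyak \cite{BS}, where the exponent $\frac12+\frac\eta\Delta$ already occurs. The lower bound iterates Hyt\"onen's approximate weak factorisation \cite{HytJac}. The main new tool is a version of the nearly weakly orthogonal (NWO) estimates of \cite{RS} with matrix coefficients and constants independent of $N$.

After the preliminaries, Section~\ref{NWO} proves these NWO estimates and Section~\ref{lower} the lower bound. Section~\ref{local} studies commutators on a pair of cubes, and Section~\ref{upper} completes the proof of Theorem~\ref{main}. Theorems~\ref{sharp} and~\ref{sobolev} are proved in Sections~\ref{optimal} and~\ref{endpoint}.

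\section{Preliminaries}\label{prelim}

Except in Section~\ref{endpoint}, implied constants are independent of $N$. We write $\av f_E=\fint_Ef\,d\mu$ and $\mathcal H=L^2(\mu;\C^N)$. The symbol $\|\cdot\|$ denotes the operator norm.

\subsection{Spaces of homogeneous type}
The measure $\mu$ is Borel regular and doubling, so the Lebesgue differentiation theorem holds. The space has \emph{geometric dimension} $\Delta$ if a ball of radius $R$ contains at most $C(R/r)^\Delta$ points that are $r$-separated, for $0<r\le R$. It is \emph{uniformly perfect} if, for some $A_0$ and all $x\in X$, $0<r<\infty$, there is $y$ with $r\le\rho(x,y)\le A_0r$.

By \cite{MS}, $\rho$ is comparable to a power of a metric. Passing to this metric multiplies $\eta$ and $\Delta$ by the same factor. We therefore assume that $\rho$ is a metric and admit every $\eta>0$.

Fix a dyadic system $\D=\bigcup_k\D_k$ \cite{Christ}. Each $\D_k$ is a partition of $X$, $\D_{k+1}$ refines $\D_k$, and
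\[
B(z_Q,c_0\ell(Q))\subset Q\subset B(z_Q,C_0\ell(Q)),\qquad\ell(Q)=\delta^k\quad(Q\in\D_k),
\]
where $0<\delta<1$. A cube always carries its generation $k$. Its parent is $\widehat Q$, and $\ch^j(Q)$ is the set of its descendants $j$ generations below. Thus $\#\ch^j(Q)\lesssim\delta^{-j\Delta}$. We put $B_Q=B(z_Q,C_1\ell(Q))$ for a fixed $C_1\ge3C_0$.

\subsection{Singular integral operators}
Write $\mu(x,y)=\mu(B(x,\rho(x,y)))$. A Calder\'on--Zygmund kernel of exponent $\eta$ satisfies $|K(x,y)|\lesssim\mu(x,y)^{-1}$ and
\[
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\lesssim\Big(\frac{\rho(x,x')}{\rho(x,y)}\Big)^\eta\frac1{\mu(x,y)}
\]
when $\rho(x,x')\le c\rho(x,y)$. It is \emph{non-degenerate} if for all $x$ and $r>0$ there is $y$ with $\rho(x,y)\approx r$ and $|K(x,y)|+|K(y,x)|\gtrsim\mu(x,y)^{-1}$. The operator $T$ is given by $K$ off the support of its argument, and acts componentwise.

A \emph{test function} is a bounded function vanishing outside a bounded set on which $b,U^{\pm1},V^{\pm1}$ are bounded. These functions are dense in $\mathcal H$. On them we define
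\[
\langle[b,T]f,g\rangle=\langle Tf,b^*g\rangle-\langle T(bf),g\rangle.
\]
The $S^{p,q}(L^2(U),L^2(V))$ norm of $[b,T]$ is the $S^{p,q}(\mathcal H)$ norm of the extension of
\[
\mathcal C:=V^{1/2}[b,T]U^{-1/2}.
\]
It is infinite if there is no bounded extension. The same convention applies to $O_Q:=V^{1/2}[b,\mathbb E_{B_Q}]U^{-1/2}$. If $\mathcal C$ is bounded, truncation and dominated convergence give
\begin{equation}\label{offsupp}
\langle\mathcal CU^{1/2}f,V^{-1/2}g\rangle=\iint K(x,y)\big\langle(b(x)-b(y))f(y),g(x)\big\rangle\,d\mu(y)\,d\mu(x)
\end{equation}
for all bounded $f,g$ whose supports are bounded and at positive distance. The corresponding formula for $O_Q$ needs no separation.

\subsection{Schatten--Lorentz classes}
Let $\|A\|_{p,q}$ be the $\ell^{p,q}$ quasi-norm of the singular values $s_n(A)$, and let $\|A\|_p=\|A\|_{p,p}$ and $\|A\|_\infty=\|A\|$. We use H\"older's inequality, trace duality, and the following standard facts \cite{BL,PX}.
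\begin{enumerate}[(S1)]
\item For $p\le1$, $\|\cdot\|_p^p$ is subadditive. Each $\|\cdot\|_{p,q}$ is equivalent to a quasi-norm some positive power of which is subadditive. Hence series with geometrically decaying terms can be summed.
\item Let a linear map between spaces of operators, or of block diagonal operators, have norm $M_i$ on $S^{p_i}$, where $0<p_0<p_1\le\infty$. If $\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$ and $0<\theta<1$, its norm on $S^{p,q}$ is at most $CM_0^{1-\theta}M_1^\theta$, where $C$ depends only on the exponents. For exponents in $[1,\infty]$, the Riesz--Thorin theorem holds for linear and bilinear maps of these spaces.
\item $\|\cdot\|_{p,q}$ is lower semicontinuous under weak operator convergence.
\end{enumerate}

\subsection{Matrix weights}
A matrix weight $W$ is almost everywhere positive definite, with $W^{\pm1}$ locally integrable. Put $W(E)=\int_EW\,d\mu$ and
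\[
[W]_{A_2}=\sup_B\|\av W_B^{1/2}\av{W^{-1}}_B^{1/2}\|^2,
\]
where $B$ runs over all balls. Inequalities between matrices are in the sense of quadratic forms. Recall that $A\le CA'$ is equivalent to $\|A^{1/2}A'^{-1/2}\|^2\le C$, and that $\av{W^{-1}}_E^{-1}\le\av W_E$ always holds.

\begin{lemma}\label{weights}
Let $W\in A_2$.
\begin{enumerate}[\upshape(a)]
\item If $E,F$ lie in a ball $B$ with $\mu(B)\lesssim\min\{\mu(E),\mu(F)\}$, then $\av W_E\approx\av W_F\approx\av{W^{-1}}_F^{-1}$.
\item For some $\eps>0$, depending only on the space and $[W]_{A_2}$, we have
$W(P)\lesssim(\ell(P)/\ell(Q))^{2\eps}W(Q)$
whenever $P,Q\in\D$, $\ell(P)\le\ell(Q)$ and $\dist(P,Q)\lesssim\ell(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from
\[
\av W_E\lesssim\av W_B\le[W]_{A_2}\av{W^{-1}}_B^{-1}\lesssim\av{W^{-1}}_F^{-1}\le\av W_F
\]
and symmetry. For (b), take $y$ with $2r\le\rho(x,y)\le2A_0r$. The balls $B(x,r)$ and $B(y,r)$ are disjoint, so (a) gives $W(B(x,3A_0r))\ge(1+c)W(B(x,r))$. Iterate, and use (a) to pass from balls to cubes.
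\end{proof}

We fix $\eps\in(0,\Delta/2)$ that works for $U^{\pm1}$ and $V^{\pm1}$. For a cube $P$, define the isometry
\[
I_P^W:\C^N\to\mathcal H,\qquad I_P^We=1_PW^{1/2}W(P)^{-1/2}e.
\]
For these four weights, Lemma~\ref{weights} gives
\begin{equation}\label{spread}
\|1_{P'}I_P^W\|=\|W(P')^{1/2}W(P)^{-1/2}\|\lesssim\delta^{\eps l},\qquad P'\in\ch^l(P).
\end{equation}

\subsection{Oscillation spaces}
Fix a sufficiently large constant $\Lambda$. A pair of cubes $(Q,R)$ is \emph{close} if either $R=\widehat Q$, or $\ell(R)=\ell(Q)$ and $\dist(Q,R)\le\Lambda\ell(Q)$. Each cube belongs to $O(1)$ close pairs. Put
\[
\beta_{Q,R}=\av V_Q^{1/2}(\av b_Q-\av b_R)\av U_Q^{-1/2},\qquad\beta=\bigoplus_{(Q,R)\text{ close}}\beta_{Q,R}.
\]

\begin{proposition}\label{discrete}
For $0<p<\infty$ and $0<q\le\infty$, we have $\|b\|_{\Osc^{p,q}(U,V)}\approx\|\beta\|_{p,q}$.
\end{proposition}

This is proved in Section~\ref{local}. It shows, in particular, that the choice of $C_1$ is immaterial.

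\section{Nearly weakly orthogonal families of operators}\label{NWO}

We replace the $L^r$ condition of \cite{RS} by smallness on small cubes, which can be verified using \eqref{spread}.

\begin{definition}
Let $m\ge0$. A family of operators $J_\alpha$ from finite-dimensional Hilbert spaces into $\mathcal H$ is \emph{NWO of depth $m$} if there are cubes $Q_\alpha$, each repeated $O(1)$ times, with the following properties. The range of $J_\alpha$ is supported in $B(z_{Q_\alpha},C\ell(Q_\alpha))$, we have $\|J_\alpha\|\lesssim1$, and
\[
\|1_PJ_\alpha\|\lesssim\delta^{\eps(l-m)}\qquad\text{whenever }P\in\D,\ \ell(P)=\delta^l\ell(Q_\alpha),\ l\ge m.
\]
\end{definition}

\begin{lemma}\label{split}
Let $J$ be a contraction into $\mathcal H$, and let the sets $P$ be disjoint with $\|1_PJ\|\le\theta$. Then
\[
\Big(\sum_P\|1_PJa\|_r^r\Big)^{1/r}\le\theta^{1-2/r}\|a\|_r,\qquad2\le r\le\infty.
\]
\end{lemma}

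\begin{proof}
This is clear for $r=2$ and $r=\infty$, and the rest follows by Riesz--Thorin.
\end{proof}

\begin{proposition}\label{nwo}
Let $(J_\alpha)$ and $(J_\alpha')$ be NWO of depth $m$, with the same finite index set, and let $0<q\le\infty$. For all operators $A_\alpha$ between the corresponding finite-dimensional spaces and all operators $A$ on $\mathcal H$,
\begin{align}
\Big\|\sum_\alpha J_\alpha A_\alpha J_\alpha'^*\Big\|_{p,q}&\lesssim(1+m)\Big\|\bigoplus_\alpha A_\alpha\Big\|_{p,q},&&0<p<\infty,\label{synth}\\
\Big\|\bigoplus_\alpha J_\alpha^*AJ_\alpha'\Big\|_{p,q}&\lesssim(1+m)\|A\|_{p,q},&&1<p<\infty.\label{anal}
\end{align}
\end{proposition}

\begin{proof}
Define $\mathbf J(e_\alpha)_\alpha=\sum_\alpha J_\alpha e_\alpha$. We first show that, for block diagonal $a=\bigoplus a_\alpha$,
\begin{equation}\label{row}
\|\mathbf Ja\|_r^2\lesssim(1+m)\|a\|_r^2,\qquad4\le r<\infty.
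\end{equation}
The argument is of Cotlar--Stein type; compare \cite{Carbery}.

Each $J_\alpha$ is a sum of $O(1)$ operators $1_QJ_\alpha$ with $\ell(Q)=\ell(Q_\alpha)$, and each $Q$ arises from $O(1)$ indices. After splitting $\mathbf J$ into $O(1)$ terms, we may assume that the indices are distinct cubes, that $J_Q=1_QJ_Q$, and that $\|J_Q\|\le1$. Then
\[
\mathbf J^*\mathbf J=H_0+\sum_{l\ge1}(H_l+H_l^*),
\]
where $H_l$ has the entry $J_P^*J_Q$ in position $(P,Q)$ if $P\in\ch^l(Q)$, and zero otherwise. Every $P$ has just one ancestor $l$ generations above it. Hence
\[
|H_le|^2\le\sum_Q\sum_{P\in\ch^l(Q)}\|1_PJ_Qe_Q\|_{\mathcal H}^2\le|e|^2.
\]
Let $\theta_l$ be the supremum of $\|1_PJ_Q\|$ over all $Q$ and $P\in\ch^l(Q)$, so that $\theta_l\lesssim\delta^{\eps(l-m)_+}$. For block diagonal $a,a'$, the inequalities of H\"older and Cauchy--Schwarz and Lemma~\ref{split} give
\[
\|a'H_la\|_2^2\le\sum_Q\sum_{P\in\ch^l(Q)}\|a_P'\|_4^2\|1_PJ_Qa_Q\|_4^2\le\theta_l\|a'\|_4^2\|a\|_4^2.
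\]
Bilinear interpolation with $\|a'H_la\|\le\|a'\|\|a\|$ yields
\[
\|a'H_la\|_{r/2}\le\theta_l^{2/r}\|a'\|_r\|a\|_r,\qquad4\le r<\infty.
\]
Since $\|\mathbf Ja\|_r^2=\|a^*\mathbf J^*\mathbf Ja\|_{r/2}$ and $\sum_l\theta_l^{2/r}\lesssim1+m$, this proves \eqref{row}.

By polar decomposition, $A_\alpha=a_\alpha u_\alpha a_\alpha'$ with $a_\alpha=|A_\alpha^*|^{1/2}$, $a_\alpha'=|A_\alpha|^{1/2}$ and $\|u_\alpha\|\le1$. Thus
\[
\sum_\alpha J_\alpha A_\alpha J_\alpha'^*=(\mathbf Ja)\,u\,(\mathbf J'a')^*.
\]
H\"older's inequality and \eqref{row} with $r=2p$ give \eqref{synth} for $q=p\ge2$. For $q=p\le1$ it follows from (S1), and (S2) gives all other cases. Trace duality gives \eqref{anal} for $q=p$, and (S2) then gives it for every $q$.
\end{proof}

\section{The lower bound for Calder\'on--Zygmund commutators}\label{lower}

In this section $K$ is non-degenerate. The next lemma iterates the approximate weak factorisation of \cite{HytJac}. The functions it produces are scalar and do not depend on $b$.

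\begin{lemma}\label{factor}
For every close pair $(Q,R)$ there are numbers $|c_n|\lesssim2^{-n}$ and functions $|f_n|,|g_n|\le1_{B(z_Q,C\ell(Q))}$, the supports of $f_n$ and $g_n$ being at positive distance, such that
\[
\av b_Q-\av b_R=\sum_{n\ge0}\frac{c_n}{\mu(Q)}\iint g_n(x)(b(x)-b(y))K(x,y)f_n(y)\,d\mu(y)\,d\mu(x).
\]
\end{lemma}

\begin{proof}
Take $B_1=B(z_Q,r)\supset Q\cup R$ with $r\approx\ell(Q)$. For a large constant $A$, choose $z$ with $\rho(z_Q,z)\approx Ar$ and $|K(z_Q,z)|\gtrsim\mu(z_Q,z)^{-1}$. If it is $K(z,z_Q)$ that is large, exchange the variables in what follows. Put $B_2=B(z,r)$ and $\kappa=K/K(z_Q,z)$. Fix $A$ so large that the two balls are at positive distance and $|\kappa-1|\le\frac15$ on $B_1\times B_2$. Write
\[
\mathcal B(g,f)=\fint_{B_1}\fint_{B_2}g(x)(b(x)-b(y))\kappa(x,y)f(y)\,d\mu(y)\,d\mu(x).
\]
Given a bounded $\phi$ with mean zero on $B_1$, let
\[
g(x)=\frac{\phi(x)}{\av{\kappa(x,\cdot)}_{B_2}},\qquad\psi(y)=\fint_{B_1}g(x)\kappa(x,y)\,d\mu(x).
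\]
Then
\[
\av{\phi b}_{B_1}=\mathcal B(g,1)+\av{\psi b}_{B_2},\qquad\av\psi_{B_2}=0,\qquad\|g\|_\infty\le\tfrac54\|\phi\|_\infty.
\]
Since $\phi$ has mean zero,
\[
|\psi(y)|=\Big|\fint_{B_1}\phi(x)\Big(\frac{\kappa(x,y)}{\av{\kappa(x,\cdot)}_{B_2}}-1\Big)d\mu(x)\Big|\le\tfrac12\|\phi\|_\infty.
\]
In the same way, $\av{\psi b}_{B_2}=-\mathcal B(1,f)+\av{\phi'b}_{B_1}$, where $\|f\|_\infty\le\frac54\|\psi\|_\infty$, $\av{\phi'}_{B_1}=0$ and $\|\phi'\|_\infty\le\frac12\|\psi\|_\infty$.

Iterate these two steps, starting from the uniformly bounded function $\phi=\mu(B_1)(1_Q/\mu(Q)-1_R/\mu(R))$. The remainder tends to zero because $b$ is locally integrable. Finally, $|K(z_Q,z)|\mu(B_1)\mu(B_2)\approx\mu(Q)$.
\end{proof}

\begin{proposition}\label{lowerbound}
If $1<p<\infty$ and $0<q\le\infty$, then $\|\beta\|_{p,q}\lesssim\|\mathcal C\|_{p,q}$.
\end{proposition}

\begin{proof}
For a close pair $\alpha=(Q,R)$, take $c_{\alpha,n},f_{\alpha,n},g_{\alpha,n}$ from Lemma~\ref{factor} and set
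\begin{align*}
J_{\alpha,n}e&=\mu(Q)^{-1/2}\,\overline{g_{\alpha,n}}\,V^{-1/2}\av V_Q^{1/2}e,\\
J'_{\alpha,n}e&=\mu(Q)^{-1/2}f_{\alpha,n}U^{1/2}\av U_Q^{-1/2}e.
\end{align*}
If $\ell(P)=\delta^l\ell(Q)$, $l\ge0$, and $P$ meets $B(z_Q,C\ell(Q))$, then Lemma~\ref{weights} gives
\[
\|1_PJ_{\alpha,n}\|^2\le\mu(Q)^{-1}\|\av V_Q^{1/2}V^{-1}(P)\av V_Q^{1/2}\|\lesssim\delta^{2\eps l}.
\]
The same bound holds for $J'_{\alpha,n}$. Both families are thus NWO of depth $0$, uniformly in $n$. By \eqref{offsupp},
\[
\beta_\alpha=\sum_nc_{\alpha,n}J_{\alpha,n}^*\,\mathcal C\,J'_{\alpha,n}.
\]
Apply \eqref{anal} to any finite set of pairs, sum over $n$ by (S1), and conclude by (S3).
\end{proof}

\section{Commutators on a pair of cubes}\label{local}

Let $(Q,R)$ be a close pair with $Q,R\in\D_k$. Put $b_l=\sum_{P\in\D_l}\av b_P1_P$ and $d_l=b_l-b_{l-1}$. In $L^1(Q\times R)$,
\begin{equation}\label{mart}
b(x)-b(y)=(\av b_Q-\av b_R)+\sum_{i\ge1}d_{k+i}(x)-\sum_{i\ge1}d_{k+i}(y).
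\end{equation}
Consider the operator on $\mathcal H$ with kernel
\[
\mu(Q)^{-1}1_Q(x)V^{1/2}(x)F(x,y)U^{-1/2}(y)1_R(y).
\]
We call it $G^0_{Q,R}$ if $F=\av b_Q-\av b_R$, $G^i_{Q,R}$ if $F=d_{k+i}(x)$, and $\widetilde G^i_{Q,R}$ if $F=d_{k+i}(y)$.

Up to the factor $\mu(R)/\mu(Q)\approx1$, the adjoint of $\widetilde G^i_{Q,R}$ is the operator $G^i_{R,Q}$ built from $(b^*,V^{-1},U^{-1})$ instead of $(b,U,V)$. By Lemma~\ref{weights}(a), this substitution replaces each block of $\beta$ by its adjoint, multiplied on both sides by uniformly bounded matrices. All estimates below for $G^i$ therefore apply to $\widetilde G^i$ too.

Write $\beta_P=\beta_{P,\widehat P}$, so that $\av b_P-\av b_{\widehat P}=V(P)^{-1/2}\beta_PU(P)^{1/2}$. For $i\ge1$ we obtain
\begin{equation}\label{G}
G^i_{Q,R}=\Big(\sum_{P\in\ch^i(Q)}I_P^V\beta_P\gamma_P\Big)Z_{Q,R}\,(I_R^{U^{-1}})^*,
\end{equation}
where
\[
\gamma_P=U(P)^{1/2}U(Q)^{-1/2},\qquad Z_{Q,R}=\mu(Q)^{-1}U(Q)^{1/2}\,U^{-1}(R)^{1/2}.
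\]
For $i=0$ the same formula holds with $\beta_{Q,R}$ in place of $\beta_P$. We use \eqref{G} to define $G^i_{Q,R}$ as a linear function of an arbitrary block diagonal $\beta$.

\begin{lemma}\label{decay}
For $0<p<\infty$ there is $\eps'>0$ such that, for $0<q\le\infty$ and $i\ge0$,
\[
\Big\|\bigoplus_{Q,R}G^i_{Q,R}\Big\|_{p,q}\lesssim\delta^{\eps'i}\|\beta\|_{p,q}.
\]
\end{lemma}

\begin{proof}
We have $\|Z_{Q,R}\|\lesssim1$, $\|\gamma_P\|\lesssim\delta^{\eps i}$ and $\sum_P\gamma_P^*\gamma_P=I$. The isometries $I_P^V$ have orthogonal ranges, so
\[
\|G^i_{Q,R}\|^2\lesssim\Big\|\sum_P\gamma_P^*\beta_P^*\beta_P\gamma_P\Big\|\le\|\beta\|^2.
\]
For $r\le1$, (S1) gives $\|G^i_{Q,R}\|_r^r\lesssim\delta^{\eps ir}\sum_P\|\beta_P\|_r^r$. For fixed $i$, each block of $\beta$ is used by $O(1)$ pairs $(Q,R)$. Now apply (S2) between $r<\min\{p,1\}$ and $\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{discrete}]
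Given a close pair $(Q,R)$, let $S$ be the ancestor of $Q$ a fixed, sufficiently large number of generations above it. Then $Q\cup R\subset B_S$. Put
\[
Ye=\mu(Q)^{-1/2}1_QV^{-1/2}\av V_Q^{1/2}e,\qquad Y'e=\mu(R)^{-1/2}1_RU^{1/2}\av U_Q^{-1/2}e.
\]
These operators are uniformly bounded by Lemma~\ref{weights}(a), and
\[
\beta_{Q,R}=\frac{\mu(B_S)}{(\mu(Q)\mu(R))^{1/2}}\,Y^*O_SY'.
\]
Each $S$ occurs $O(1)$ times, so $\|\beta\|_{p,q}\lesssim\|\bigoplus O_S\|_{p,q}$.

Conversely, let $\|\beta\|_{p,q}<\infty$. There are $O(1)$ cubes of the generation of $S$ that meet $B_S$, and any two of them form a close pair. Summing over such pairs, \eqref{mart} gives, on test functions,
\[
O_S=\sum_{Q,R}\frac{\mu(Q)}{\mu(B_S)}\,1_{B_S}\Big(\sum_{i\ge0}G^i_{Q,R}-\sum_{i\ge1}\widetilde G^i_{Q,R}\Big)1_{B_S}.
\]
Each pair occurs for $O(1)$ cubes $S$. Lemma~\ref{decay} and (S1) finish the proof.
\end{proof}

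For a scalar function $\kappa$ on $Q\times R$, let $\kappa\circ G$ be the operator whose kernel is $\kappa$ times that of $G$. Define
\[
M_j(p)=\begin{cases}\delta^{-j\Delta(\frac1p-\frac12)},&0<p\le2,\\[1mm]
\min\{\delta^{-j(\Delta-2\eps)},N\}^{\frac12-\frac1p},&2\le p<\infty.\end{cases}
\]

\begin{lemma}\label{schur}
Let $G=G^i_{Q,R}$. Suppose that $|\kappa|\le1$ and that $\kappa(x,y)$ is constant in $y$ on each $P\in\ch^j(R)$. Then $\|\kappa\circ G\|_p\lesssim M_j(p)\|G\|_p$.
\end{lemma}

\begin{proof}
Let $n=\#\ch^j(R)\lesssim\delta^{-j\Delta}$ and $X_P=G1_PG^*$, so that $\sum_PX_P=GG^*$. We have $\kappa\circ G=\sum_Pm_PG1_P$ with pointwise multipliers $|m_P|\le1$. Hence
\[
(\kappa\circ G)(\kappa\circ G)^*=\sum_Pm_PX_Pm_P^*.
\]
If $p\le2$, then (S1) and the concavity of $X\mapsto\tr X^{p/2}$ on positive operators give
\[
\|\kappa\circ G\|_p^p\le\sum_P\tr X_P^{p/2}\le n^{1-p/2}\|G\|_p^p.
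\]
Let $p\ge2$. By \eqref{G}, $G^*=I_R^{U^{-1}}a$ with $\|a\|_p=\|G\|_p$. The triangle inequality in $S^{p/2}$, Lemma~\ref{split} and \eqref{spread} give
\[
\|\kappa\circ G\|_p^2\le\sum_P\|1_PG^*\|_p^2\le n^{1-\frac2p}\Big(\sum_P\|1_PG^*\|_p^p\Big)^{\frac2p}\lesssim(n\delta^{2\eps j})^{1-\frac2p}\|G\|_p^2.
\]
Also, $G$ has rank at most $N$, so $\|\kappa\circ G\|_p\le\|\kappa\circ G\|_2\le\|G\|_2\le N^{\frac12-\frac1p}\|G\|_p$.
\end{proof}

\section{The upper bound for Calder\'on--Zygmund commutators}\label{upper}

\begin{proposition}\label{upperbound}
If $p_\eta<p<\infty$ and $0<q\le\infty$, then
\[
\|\mathcal C\|_{p,q}\lesssim N^{(\frac12-\frac1p-\frac\eta\Delta)_+}\|\beta\|_{p,q}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: decomposition.}
Call $Q,R\in\D_k$ \emph{neighbours} if $\dist(Q,R)\le\Lambda_0\delta^k$. Here $\Lambda_0$ is so large that the regularity estimate for $K$ applies throughout $Q\times R$ when $Q,R$ are not neighbours. A \emph{Whitney pair} consists of two non-neighbours whose parents are neighbours. Such pairs are close if $\Lambda$ is large enough. Parents of neighbours are neighbours. Hence, for each $k$, the space $X\times X$ is partitioned by the products of neighbours in $\D_k$ and the products of Whitney pairs of generation at most $k$.

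For a Whitney pair put $\kappa=\mu(Q)K$ on $Q\times R$. Let $\kappa^{(j)}$ equal $\kappa(z_P,z_{P'})$ on $P\times P'$ for $P\in\ch^j(Q)$ and $P'\in\ch^j(R)$. Put $\kappa_0=\kappa^{(0)}$ and $\kappa_j=\kappa^{(j)}-\kappa^{(j-1)}$. The kernel estimates give $|\kappa_j|\lesssim\delta^{j\eta}$ and $\kappa=\sum_j\kappa_j$ uniformly. For a finite family $\mathscr F$ of Whitney pairs, define
\[
S_{i,j}=\sum_{(Q,R)\in\mathscr F}\kappa_j\circ G^i_{Q,R},
\]
and define $\widetilde S_{i,j}$ in the same way with $\widetilde G^i_{Q,R}$.

\emph{Step 2: the individual terms.}
Let $m=\max\{i,j\}$ and $\Pi_Q^W=\sum_{P\in\ch^m(Q)}I_P^W(I_P^W)^*$. By \eqref{spread}, the inclusions into $\mathcal H$ of the ranges of these orthogonal projections are NWO of depth $m$. Both $\kappa_j$ and the function $F$ defining $G^i_{Q,R}$ are constant on products of descendants of generation $m$. Therefore
\[
\kappa_j\circ G^i_{Q,R}=\Pi_Q^V\,(\kappa_j\circ G^i_{Q,R})\,\Pi_R^{U^{-1}}.
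\]
Now \eqref{synth} and Lemmas~\ref{schur} and~\ref{decay} give, for $q=p$ and every $0<p<\infty$,
\begin{equation}\label{Sij}
\|S_{i,j}\|_{p,q}\lesssim(1+i+j)\,\delta^{\eps'i}\,\delta^{j\eta}M_j(p)\|\beta\|_{p,q}.
\end{equation}
The map $\beta\mapsto S_{i,j}$ is linear, and $\log M_j(p)$ is affine in $1/p$ on each side of $p=2$. By (S2), \eqref{Sij} holds for all $q$ when $p\ne2$, possibly with another $\eps'>0$. For $p=2$, interpolation between nearby exponents gives it with $\delta^{-j\eta/2}$ in place of $M_j(p)$. The same estimates hold for $\widetilde S_{i,j}$.

\emph{Step 3: summation.}
If $p_\eta<p<2$, then $\delta^{j\eta}M_j(p)$ decays geometrically in $j$. For $p=2$ the decay is $\delta^{j\eta/2}$. If $p>2$, put $\sigma=\frac12-\frac1p$ and $\gamma=\eta/\Delta$. Since $\min\{t,N\}^\sigma\le t^\gamma N^{(\sigma-\gamma)_+}$ for $t\ge1$,
\[
\delta^{j\eta}M_j(p)\le\delta^{2\eps\gamma j}N^{(\sigma-\gamma)_+}.
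\]
By (S1), the operator $\mathcal C_{\mathscr F}=\sum_{i\ge0,j\ge0}S_{i,j}-\sum_{i\ge1,j\ge0}\widetilde S_{i,j}$ satisfies the asserted estimate, uniformly in $\mathscr F$. By \eqref{mart}, it agrees on test functions with $\sum_{\mathscr F}1_Q\mathcal C1_R$.

\emph{Step 4: passage to the limit.}
Let $f,g$ be test functions vanishing outside a bounded set $E$ on which $b$ is bounded. Replacing $b$ by $b'=1_Eb$ does not change $\langle[b,T]1_Rf,1_Qg\rangle$. Neither does subtracting the constant matrix $\av{b'}_Q$. The $L^2$ boundedness of $T$ and the Cauchy--Schwarz inequality bound the sum of these terms over all neighbours $Q,R\in\D_k$ by
\[
C_{T,f,g}\Big(\sum_{Q\in\D_k}\int_{B(z_Q,C\delta^k)}\|b'-\av{b'}_Q\|^2\,d\mu\Big)^{1/2}.
\]
This tends to zero as $k\to\infty$, by Lebesgue differentiation and dominated convergence.

Fix $x_0\in X$. Let $\mathscr F_k$ consist of the Whitney pairs with generation in $[-k,k]$ whose cubes meet $B(x_0,k)$. For large $k$, it contains every Whitney pair of generation at most $k$ whose product meets $E\times E$. Hence $\mathcal C_{\mathscr F_k}\to\mathcal C$ on test functions. The operators $\mathcal C_{\mathscr F_k}$ are uniformly bounded, so they converge weakly, and (S3) applies.
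\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Combine Propositions~\ref{discrete}, \ref{lowerbound} and~\ref{upperbound}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For scalar $b$ and $U=V=W$ we have $\beta_{Q,R}=(\av b_Q-\av b_R)I_N$. Proposition~\ref{discrete} therefore gives $\|b\|_{\Osc^{p,q}(W,W)}\approx N^{1/p}\|b\|_{\Osc^{p,q}}$, and Theorem~\ref{main} applies.

In the scalar unweighted case, with $S$ as in the proof of Proposition~\ref{discrete},
\[
|\beta_{Q,R}|\lesssim\inf_c\fint_{B_S}|b-c|\,d\mu\le\|O_S\|_2,\qquad\operatorname{rank}O_S\le2.
\]
Thus $\|b\|_{\Osc^{p,q}}$ is equivalent to the $\ell^{p,q}$ norm of the mean oscillations, as used in \cite{Hyt,HQ}.
\end{proof}

\section{Optimality}\label{optimal}

We compute oscillation norms by Proposition~\ref{discrete}, using the standard dyadic system on $\R$.

\begin{proof}[Proof of Theorem~\ref{sharp}\textup{(i)}]
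If $r$ is a bounded rational function of degree $n$, the kernel $(r(x)-r(y))/(x-y)$ has rank at most $n$. Take $b(x)=(x-i)/(x+i)$, so that $[b,H]$ has rank one. Since $|b'|\ge1$ on $[-1,1]$, for every large $k$ there are at least $2^k$ close pairs with $|\beta_{Q,R}|\gtrsim2^{-k}$. Hence $s_n(\beta)\gtrsim1/n$. This settles all cases except $(p,q)=(1,\infty)$.

For that case let
\[
b=\sum_{k\ge1}2^{-k}r_k,\qquad r_k(x)=\Big(\frac{x-10k-i}{x-10k+i}\Big)^{2^k}.
\]
The operator $[r_k,H]$ has rank at most $2^k$ and norm at most $2$. So $s_{2^{k+1}}([b,H])\le2^{1-k}$, and $[b,H]\in S^{1,\infty}$.

On the other hand, $|2^{-k}r_k'(x)|=2/(1+(x-10k)^2)$. Thus $b\in C^1$ and $|b'|\ge\frac12$ on each interval $[10k-1,10k+1]$. Given $M$, for small dyadic $\ell$ the first $M$ of these intervals contain at least $M/\ell$ pairs of adjacent dyadic intervals of length $\ell$ with $|\beta_{Q,R}|\ge\ell/4$. Hence $\|\beta\|_{1,\infty}\gtrsim M$ for every $M$.
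\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}\textup{(ii)}]
The inequality $\Delta<p_\eta$ means $\eta<1-\Delta/2$, so $\eta<1$. Let $B,B'$ be balls of radius $1$. For each $n$ there are $r\approx n^{-1/\Delta}$ and two families of $n$ disjoint balls $B(x_a,r)\subset B$ and $B(y_c,r)\subset B'$. Put $\phi_a=(1-\rho(\cdot,x_a)/r)_+$, $\psi_c=(1-\rho(\cdot,y_c)/r)_+$ and
\begin{equation}\label{kn}
k_n(x,y)=r^\eta\sum_{a,c=1}^ne^{2\pi iac/n}\phi_a(x)\psi_c(y).
\end{equation}
Then $|k_n|\le r^\eta$, and $k_n$ is $2r^{\eta-1}$-Lipschitz in each variable. The matrix $(e^{2\pi iac/n})$ is $\sqrt n$ times a unitary. So the integral operator $k_n$ has rank $n$, and all its non-zero singular values are comparable to $r^{\eta+\Delta}\sqrt n\approx n^{-1/p_\eta}$.

Let $k=\sum_{j\ge1}k_{L^j}$, where $L$ is a large even integer. This kernel is bounded and $\eta$-H\"older, because the corresponding radii satisfy $\sum_jr_j^\eta\min\{1,t/r_j\}\lesssim t^\eta$. For $n=L^j$, the terms before $k_n$ have total rank at most $n/2$. The terms after it have total norm at most $\frac12s_n(k_n)$ if $L$ is large. Hence $s_{n/2}(k)\ge\frac12s_n(k_n)$, and so
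\begin{equation}\label{slow}
s_n(k)\gtrsim n^{-1/p_\eta}\qquad\text{for all }n\ge1.
\end{equation}

Choose $u_m,v_m\in X$ for $m\ge1$, with $4\le\rho(u_m,v_m)\le A$ and $\rho(u_m,u_{m'})\ge4A$ for $m\ne m'$. Let $k^{(m)}$ be the kernel just constructed on $B(u_m,1)\times B(v_m,1)$. The kernel $\sum_mk^{(m)}$ is bounded, $\eta$-H\"older and supported where $\rho(x,y)\approx1$. It therefore defines a bounded Calder\'on--Zygmund operator $T$. Put
\[
\chi_m=\min\{1,(2-\rho(\cdot,u_m))_+\},\qquad b=\sum_m\lambda_m\chi_m.
\]
Then $[b,T]$ is the orthogonal sum of the operators $\lambda_mk^{(m)}$.

We claim that $\|\beta\|_{p,q}\lesssim\|\lambda\|_{\ell^{p,q}}$ for $p>\Delta$. Consider close pairs with $\ell(Q)=\ell$. If $\ell\le1$, then $|\beta_{Q,R}|$ is at most $C\ell$ times a sum of $O(1)$ numbers $|\lambda_m|$, and each $m$ occurs for $O(\ell^{-\Delta})$ pairs. If $\ell>1$, it is at most $C\ell^{-\Delta}$ times a sum of $O(\ell^\Delta)$ such numbers, and each $m$ occurs for $O(1)$ pairs. Thus
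\[
\sum_{\ell(Q)=\ell}|\beta_{Q,R}|^s\lesssim\|\lambda\|_{\ell^s}^s\cdot\begin{cases}\ell^{s-\Delta},&\ell\le1,\\\ell^{-\Delta\min\{s,1\}},&\ell>1.\end{cases}
\]
For $s>\Delta$ we can sum over $\ell$, and interpolation gives the claim.

If $p<p_\eta$ or $q<\infty$, take $b=\chi_1$ and use \eqref{slow}. If $p=p_\eta$ and $q=\infty$, take $\lambda_m=m^{-1/p}$. For small $t$, the number of singular values of $[b,T]$ exceeding $t$ is at least
\[
\#\{(m,n):mn\le ct^{-p}\}\approx t^{-p}\log(1/t).
\]
Hence $[b,T]\notin S^{p,\infty}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}\textup{(iii)}]
Let $T$ have the kernel \eqref{kn} with $n=N$, $r=1/(2N)$, $x_a=(a-\frac12)/N$ and $y_c=x_c+9$. Put
\[
V(x)=\operatorname{diag}\big(|x-x_a|^{\tau-1}\big)_a,\qquad U^{-1}(y)=\operatorname{diag}\big(|y-y_c|^{\tau-1}\big)_c.
\]
Their $A_2$ characteristics depend only on $\tau$. Let $b=\chi M$, where $M_{ac}=e^{-2\pi iac/N}$ and $\chi$ is a Lipschitz function equal to $1$ on $[-2,3]$ and supported in $[-3,4]$.

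If $\beta_{Q,R}\ne0$, then either $\ell(Q)\gtrsim1$ or $Q$ is at distance at least $1$ from all the points $x_a,y_c$. In both cases $\av V_Q\lesssim I$ and $\av U_Q^{-1}\le\av{U^{-1}}_Q\lesssim I$. Since $M/\sqrt N$ is unitary and $p>1$,
\[
\|b\|_{\Osc^{p,q}(U,V)}\lesssim N^{\frac12+\frac1p}\|\chi\|_{\Osc^{p,q}}\lesssim N^{\frac12+\frac1p}.
\]
The kernel of $\mathcal C$ is $k_N(x,y)V^{1/2}(x)MU^{-1/2}(y)$. Test it on
\[
f=\sum_c1_{B(y_c,r)}U^{-1/2}e_c,\qquad g=\sum_a1_{B(x_a,r)}V^{1/2}e_a.
\]
The phases cancel, so $\langle\mathcal Cf,g\rangle\approx N^{2-\eta-2\tau}$, while $\|f\|_{\mathcal H}\|g\|_{\mathcal H}\approx N^{1-\tau}$. Hence $\|\mathcal C\|_{p,q}\ge\|\mathcal C\|\gtrsim N^{1-\eta-\tau}$, as required.

Finally, suppose that $T_0$ is non-degenerate of exponent $\eta$, and let $T$ be one of the operators constructed for (ii) or (iii). Then $T_0+tT$ is non-degenerate for a small fixed $t>0$. By the quasi-triangle inequality, one of $T_0$ and $T_0+tT$ has the required property.
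\end{proof}

To realise every ratio $\eta/\Delta$ in (ii), take $X=[0,\infty)$ with Lebesgue measure and $\rho(x,y)=|I(x,y)|^{1/\Delta}$. Here $I(x,y)$ is the smallest dyadic interval containing $x$ and $y$. This is a metric for every $\Delta>0$, so we may take $\Delta<p$ while keeping $\eta/\Delta$ fixed. Let $E_k$ be the dyadic conditional expectations. The kernel of $T_0=\sum_k(-1)^k(E_{k+1}-E_k)$ depends only on $I(x,y)$ and has modulus $\frac43|I(x,y)|^{-1}$. So $T_0$ is non-degenerate and has every exponent $\eta$.

\section{The Sobolev endpoint}\label{endpoint}

We use the standard dyadic cubes of $\R^d$, and constants may now depend on $N$. Since $p_\eta<2\le d$, Theorem~\ref{main} shows that $\|[b,T]\|_{S^{d,\infty}}$ is equivalent to the $\ell^{d,\infty}$ norm of the numbers $\|\beta_{Q,R}\|$. The unweighted case of Theorem~\ref{sobolev}(i) goes back to \cite{RSend,CST}; see also \cite{Frank}. The counting arguments below adapt ideas from that case, and the last one recovers the inequality of \cite[Theorem D]{LLSW}.

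\begin{proof}[Proof of Theorem~\ref{sobolev}\textup{(i)}]
Let $b\in W^{1,1}_{\rm loc}$ and $G_b\in L^d$. Since $s'<d$, the function $h=(\mathcal MG_b^{s'})^{1/s'}$ satisfies $\|h\|_{L^d}\lesssim\|G_b\|_{L^d}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Enclose a close pair $(Q,R)$ in a ball $B$ of comparable size. Lemma~\ref{weights}(a), the Poincar\'e inequality, H\"older's inequality and \eqref{RH} give
\[
\|\beta_{Q,R}\|\lesssim\ell(Q)\sum_i\fint_B\|\av V_B^{1/2}(\partial_ib)\av U_B^{-1/2}\|\,dx\lesssim\ell(Q)\inf_Qh.
\]
This proves sufficiency, because
\[
\#\{Q:\ell(Q)\inf_Qh>t\}\le\int\sum_{k:\,2^kt<h(x)}2^{kd}\,dx\lesssim t^{-d}\|h\|_{L^d}^d.
\]

Conversely, suppose that $\|\beta\|_{d,\infty}\le1$, and fix $i$. On $Q\in\D_k$, with $Q'=Q+2^{-k}e_i$, define
\[
D_k=2^k(\av b_{Q'}-\av b_Q),\qquad h_k=2^k\|\beta_{Q,Q'}\|.
\]
Counting cubes of one generation gives $|\{h_k>t\}|\le t^{-d}$ for all $t>0$. Also $D_k\to\partial_ib$ in the sense of distributions.

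By \eqref{RH}, $w=\|V^{-1/2}\|\,\|U^{1/2}\|$ belongs to $L^s_{\rm loc}$. The functions $\|V^{1/2}\av V_Q^{-1/2}\|$ and $\|\av U_Q^{1/2}U^{-1/2}\|$ have bounded mean squares on $Q$. By Chebyshev's inequality, both are $O(1)$ on a subset of half the measure of $Q$. On that subset, $\|\av V_Q^{-1/2}\|\,\|\av U_Q^{1/2}\|\lesssim w$. Consequently,
\[
\|D_k\|\le h_k\|\av V_Q^{-1/2}\|\,\|\av U_Q^{1/2}\|\lesssim h_k\av w_Q\qquad\text{on }Q.
\]
Since $\frac1d+\frac1s<1$, the functions $D_k$, $k\ge0$, are bounded in $L^r_{\rm loc}$ for some $r>1$. Hence $\partial_ib\in L^r_{\rm loc}$.

Now $D_k$ is an average of $\partial_ib$ over $Q\cup Q'$, with a density bounded by $|Q|^{-1}$. Lebesgue differentiation gives $h_k\to g:=\|V^{1/2}(\partial_ib)U^{-1/2}\|$ almost everywhere. Moreover,
\[
1\ge t^d\,\#\{Q:\|\beta_{Q,Q'}\|>t\}=\int\sum_k(2^kt)^d\,1_{\{h_k>2^kt\}}\,dx.
\]
Where $g(x)>0$, keep the term with $g(x)/4\le2^kt<g(x)/2$. As $t\to0$, the lower limit of the integrand is then at least $(g(x)/4)^d$. Fatou's lemma gives $\|g\|_{L^d}\le4$.
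\end{proof}

\begin{proof}[Proof of Theorem~\ref{sobolev}\textup{(ii)}]
Choose $a$ with $1/d'<a<1/s$, and put
\[
\nu(x)=\sum_{i=1}^d\dist(x_i,\mathbb Z)^{-a},\qquad U=\nu,\qquad V=\nu^{-1}.
\]
Both $\nu$ and $\nu^s$ are $A_1$ weights, so $U,V\in A_2$. The integrand in \eqref{RH} is comparable to $(\nu/\av\nu_B)^s$, so \eqref{RH} holds.

For $m\ge2$ let $Q_m=[0,1)^d+2me_1$. Choose a smooth function $0\le\chi_m\le1$ supported in the interior of $Q_m$, with $|\nabla\chi_m|\lesssim2^m$, and equal to $1$ at the points of $Q_m$ at distance at least $2^{-m}$ from its boundary. Let $b=\sum_m\chi_m$. The gradient of $\chi_m$ is supported on a set of measure $O(2^{-m})$, on which $\nu\ge2^{ma}$. Since $(1-a)d<1$,
\[
\int G_b^d\,dx\le\int|\nabla b|^d\nu^{-d}\,dx\lesssim\sum_m2^{m((1-a)d-1)}<\infty.
\]
However, $\nu$ is periodic, $\av b_{Q_m}\ge2^{-d}$, and $b=0$ on $Q_m+e_1$. Hence $|\beta_{Q_m,Q_m+e_1}|\gtrsim1$ for all $m$. By Proposition~\ref{lowerbound}, $[b,T]$ lies in no $S^{p,q}$ with $1<p<\infty$, and therefore in none with $p\le1$ either.
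\end{proof}

\end{document}
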